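\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the error bounds for Hankel's expansions]{A short proof of the remainder formulae and error bounds for the large-argument expansions of the Hankel and Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes expressed the remainders in the large-argument expansions of the Hankel, Bessel and modified Bessel functions as integrals of Dingle's basic terminants, and deduced sharp error bounds. We give a short proof of these results in their full range of validity. The two sides of his formula have the same Mellin transform, as one sees from Euler's gamma and beta integrals and Gauss's summation theorem. Boyd's Stieltjes transform representation, on which the original proof rests, is not needed, and the boundary case of the formula requires no limiting argument.
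\end{abstract}
\maketitle

\section{Introduction and main results}

The study of Bessel functions of large argument goes back to Poisson's work on $J_0$ in 1823. Kummer found the expansion of $K_\nu(z)$ in 1837, and some thirty years later Hankel treated $J_\nu(z)$, $Y_\nu(z)$ and $H_\nu^{(1,2)}(z)$ for complex order and argument. Bounds for the remainders were given by Schl\"afli in 1875, Weber in 1890, Watson in 1922, Meijer in 1932 and Olver in 1964; see \cite[Ch.~VII]{Watson} and \cite[\S 1 and \S 5]{Nemes} for references. In 1990, Boyd \cite{Boyd} wrote the remainder for $K_\nu(z)$ as a Stieltjes transform involving $K_\nu$ itself. Starting from this formula, Nemes \cite{Nemes} obtained in 2016 a one-parameter family of representations for the remainders, and from them sharp bounds in terms of the first omitted term. He later applied the same method to the Lommel function \cite{Lommel}. We know of no other proof of his results, and our purpose is to give a simpler one.

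We follow the notation of \cite{Nemes}, and abbreviate
\[
\alpha=\tfrac12+\nu,\qquad \beta=\tfrac12-\nu,\qquad\text{so that}\qquad \alpha+\beta=1,\qquad \frac{1}{\Gamma(\alpha)\Gamma(\beta)}=\frac{\cos(\pi\nu)}{\pi}.
\]
With $(x)_n=x(x+1)\cdots(x+n-1)$, the coefficients of the expansions are
\[
a_n(\nu)=(-1)^n\frac{(\alpha)_n(\beta)_n}{2^n n!},\qquad b_n(\nu)=\frac{a_n(\nu+1)+a_n(\nu-1)}{2}.
\]
Throughout, $N$ is a non-negative integer. The remainder $R_N^{(K)}$ is defined by
\begin{equation}\label{defK}
K_\nu(z)=\Big(\frac{\pi}{2z}\Big)^{\frac12}e^{-z}\bigg(\sum_{n=0}^{N-1}\frac{a_n(\nu)}{z^n}+R_N^{(K)}(z,\nu)\bigg).
\end{equation}
Next, put $\omega=z-\frac\pi2\nu-\frac\pi4$ and define $P$ and $Q$ by
\begin{equation}\label{defPQ}
J_\nu(z)\pm iY_\nu(z)=\Big(\frac{2}{\pi z}\Big)^{\frac12}e^{\pm i\omega}(P\pm iQ).
\end{equation}
Thus $J_\nu(z)=(2/(\pi z))^{1/2}(P\cos\omega-Q\sin\omega)$, and the remainders $R_N^{(J)}$ are given by
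\begin{equation}\label{defJ}
P=\sum_{n=0}^{N-1}(-1)^n\frac{a_{2n}(\nu)}{z^{2n}}+R_{2N}^{(J)}(z,\nu),\qquad
Q=\sum_{n=0}^{N-1}(-1)^n\frac{a_{2n+1}(\nu)}{z^{2n+1}}-R_{2N+1}^{(J)}(z,\nu).
\end{equation}
To define $R_N^{(K')}$ and $R_N^{(J')}$, replace $a_n$ by $b_n$, and replace the left-hand sides of \eqref{defK} and \eqref{defPQ} by $-K'_\nu(z)$ and $Y'_\nu(z)\mp iJ'_\nu(z)$, respectively. These four remainders also serve for $H_\nu^{(1,2)}$, $Y_\nu$, $I_\nu$ and their derivatives (cf.\ \cite[Appendix A]{Nemes}).

Dingle's basic terminants \cite{Dingle} are
\[
\Lambda_p(w)=w^pe^w\Gamma(1-p,w),\qquad \Pi_p(w)=\tfrac12\big(\Lambda_p(we^{\frac\pi2 i})+\Lambda_p(we^{-\frac\pi2 i})\big),
\]
and ${\bf F}(a,b;c;x)={}_2F_1(a,b;c;x)/\Gamma(c)$ is the regularized hypergeometric function. For $\Re(\lambda)>0$ or $\lambda=0$, let $\mu_{\nu,\lambda}$ be the locally finite complex measure on $[1,\infty)$ defined by
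\begin{equation}\label{defmu}
\int f(r)\,d\mu_{\nu,\lambda}(r)=\varepsilon_\lambda f(1)+\int_0^{\infty}\frac{t^{\lambda-1}}{(1+t)^{\lambda}}\,{\bf F}\Big(\nu+\frac12,-\nu+\frac12;\lambda;-t\Big)f(1+t)\,dt,
\end{equation}
where $\varepsilon_0=1$ and $\varepsilon_\lambda=0$ otherwise.

The main theorem is the following. It is Theorem 1.1 of \cite{Nemes} when $\Re(\lambda)>0$, and Theorem 1.2 of that paper when $\lambda=0$.

\begin{theorem}[Nemes]\label{thm1}
Suppose that $|\Re(\nu)|<N+\frac12$, and that either $\Re(\lambda)>0$, or $\lambda=0$ and $N\ge1$. Then, for $|\arg z|<\frac{3\pi}2$,
\begin{equation}\label{repK}
R_N^{(K)}(z,\nu)=(-1)^N\frac{\cos(\pi\nu)}{\pi}\frac{\Gamma(N+\lambda)}{(2z)^N}\int r^{-N}\Lambda_{N+\lambda}(2zr)\,d\mu_{\nu,\lambda}(r),
\end{equation}
and, for $|\arg z|<\pi$,
\begin{equation}\label{repJ}
R_N^{(J)}(z,\nu)=(-1)^{\lfloor N/2\rfloor}\frac{\cos(\pi\nu)}{\pi}\frac{\Gamma(N+\lambda)}{(2z)^N}\int r^{-N}\Pi_{N+\lambda}(2zr)\,d\mu_{\nu,\lambda}(r).
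\end{equation}
\end{theorem}

The next two theorems contain the error bounds. In both, the inequalities involving $\Lambda$ hold for $|\arg z|<\frac{3\pi}{2}$, and those involving $\Pi$ for $|\arg z|<\pi$. The first concerns real order and comprises Theorems 1.5--1.7 of \cite{Nemes}, where $\lambda$ is given its least admissible value.

\begin{theorem}[Nemes]\label{thm2}
Suppose that $\nu$ is real. If $|\nu|<N+\frac12$ and $\lambda\ge\max(0,\frac12-|\nu|)$, then
\begin{equation}\label{real}
\big|R_N^{(K)}(z,\nu)\big|\le\frac{|a_N(\nu)|}{|z|^N}\sup_{r\ge1}|\Lambda_{N+\lambda}(2zr)|,\quad
\big|R_N^{(J)}(z,\nu)\big|\le\frac{|a_N(\nu)|}{|z|^N}\sup_{r\ge1}|\Pi_{N+\lambda}(2zr)|.
\end{equation}
If $|\nu|<N-\frac12$ and $\lambda\ge0$, then
\begin{equation}\label{realder}
\big|R_N^{(K')}(z,\nu)\big|\le\frac{|b_N(\nu)|}{|z|^N}\sup_{r\ge1}|\Lambda_{N+\lambda}(2zr)|,\quad
\big|R_N^{(J')}(z,\nu)\big|\le\frac{|b_N(\nu)|}{|z|^N}\sup_{r\ge1}|\Pi_{N+\lambda}(2zr)|,
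\end{equation}
and for each $z>0$ there are numbers $\theta_1,\theta_2\in(0,1)$ such that
\begin{equation}\label{theta}
R_N^{(K')}(z,\nu)=\frac{b_N(\nu)}{z^N}\theta_1,\qquad R_N^{(J')}(z,\nu)=(-1)^{\lceil N/2\rceil}\frac{b_N(\nu)}{z^N}\theta_2.
\end{equation}
\end{theorem}

The second concerns complex order and comprises Theorems 1.8 and 1.9 of \cite{Nemes}.

\begin{theorem}[Nemes]\label{thm3}
If $|\Re(\nu)|<N+\frac12$, then
\begin{equation}\label{complex}
\begin{split}
\big|R_N^{(K)}(z,\nu)\big|&\le\frac{|\cos(\pi\nu)|}{|\cos(\pi\Re(\nu))|}\frac{|a_N(\Re(\nu))|}{|z|^N}\sup_{r\ge1}\big|\Lambda_{N+\frac12}(2zr)\big|,\\
\big|R_N^{(J)}(z,\nu)\big|&\le\frac{|\cos(\pi\nu)|}{|\cos(\pi\Re(\nu))|}\frac{|a_N(\Re(\nu))|}{|z|^N}\sup_{r\ge1}\big|\Pi_{N+\frac12}(2zr)\big|.
\end{split}
\end{equation}
If $|\Re(\nu)|<N-\frac12$, the same inequalities hold for $R_N^{(K')}$ and $R_N^{(J')}$, with $b_N$ in place of $a_N$. The quotients $a_N(x)/\cos(\pi x)$ and $b_N(x)/\cos(\pi x)$, $x=\Re(\nu)$, are defined by continuity at the zeros of the cosine.
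\end{theorem}

The other theorems of \cite{Nemes} belong to the theory of re-expansions of the remainders, which we do not consider.

We prove Theorem \ref{thm1} in Section \ref{section2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{section3}. Section \ref{section4} compares the argument with the original one and identifies the sources of its ingredients. The routine identities that reduce the other three remainders to $R_N^{(K)}$ are verified in Appendix \ref{appendixa}.

\section{Proof of the integral representations}\label{section2}

We first state the textbook facts to be used, apart from basic properties of the gamma function. The functions $K_\nu$ and $\Lambda_p$ are given by the Laplace integrals
\begin{align}
K_\nu(z)&=\Big(\frac{\pi}{2z}\Big)^{\frac12}\frac{e^{-z}}{\Gamma(\alpha)}\int_0^\infty e^{-u}u^{\alpha-1}\Big(1+\frac{u}{2z}\Big)^{-\beta}du, &&\Re(\alpha)>0,\ z>0,\label{intK}\\
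\Lambda_p(w)&=\frac{1}{\Gamma(p)}\int_0^\infty e^{-u}u^{p-1}\Big(1+\frac uw\Big)^{-1}du, &&\Re(p)>0,\ |\arg w|<\pi,\label{intL}
\end{align}
and $\Lambda_p(w)\to1$ as $w\to\infty$, uniformly in closed subsectors of $|\arg w|<\frac{3\pi}2$ (see \cite[\S 7.3]{Watson} and \cite[8.6.4 and \S 8.11(i)]{NIST}). Pfaff's transformation and Gauss's sum \cite[15.8.1 and 15.4.20]{NIST} are
\begin{align}
{\bf F}(a,b;c;-t)&=(1+t)^{-a}\,{\bf F}\Big(a,c-b;c;\frac{t}{1+t}\Big), && t>0,\label{pfaff}\\
\sum_{j=0}^\infty\frac{(a)_j(b)_j}{j!\,\Gamma(c+j)}&=\frac{\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}, &&\Re(c-a-b)>0.\label{gauss}
\end{align}
Finally, two continuous functions, or two measures, on $(0,\infty)$ coincide if their Mellin transforms converge absolutely and agree on a vertical line. After a logarithmic change of variable, this is the uniqueness theorem for the Fourier transform \cite[Ch.~VI]{Katznelson}.

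The integrals \eqref{intK} and \eqref{intL} have the same shape, so a single lemma gives the Mellin transforms of both the remainder and the terminant.

\begin{lemma}\label{lemma1}
For $\Re(p)>0$, $q\in\mathbb C$ and $w>0$, put
\[
\Phi_N(p,q;w)=\frac1{\Gamma(p)}\int_0^\infty e^{-u}u^{p-1}E\Big(\frac uw\Big)du,\qquad
E(x)=(1+x)^{-q}-\sum_{n=0}^{N-1}\frac{(q)_n}{n!}(-x)^n.
\]
If $\max(N-1,-\Re(p),-\Re(q))<\Re(s)<N$, then, with absolute convergence,
\[
\int_0^\infty w^{s-1}\Phi_N(p,q;w)\,dw=\frac{\Gamma(-s)\Gamma(s+p)\Gamma(s+q)}{\Gamma(p)\Gamma(q)}.
\]
\end{lemma}

\begin{proof}
The substitution $w=u/x$ splits the double integral into the product of $\Gamma(s+p)/\Gamma(p)$ and $\int_0^\infty x^{-s-1}E(x)\,dx$. For $0\le k\le N$, the function $x^kE^{(k)}(x)$ is $\mathcal O(x^N)$ at $0$ and $\mathcal O(x^{\max(N-1,-\Re(q))})$ at $\infty$. Hence the convergence is absolute, and we may integrate by parts $N$ times without boundary terms. This leaves a beta integral:
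\[
\int_0^\infty x^{-s-1}E(x)\,dx=\frac{(q)_N}{(-s)_N}\int_0^\infty\frac{x^{N-s-1}}{(1+x)^{N+q}}\,dx=\frac{\Gamma(-s)\Gamma(s+q)}{\Gamma(q)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma2}
Suppose that $\Re(\lambda)>0$ or $\lambda=0$. If $\Re(s)>|\Re(\nu)|-\frac12$, then, with absolute convergence,
\begin{equation}\label{moment}
M_{\nu,\lambda}(s):=\int r^{-s}\,d\mu_{\nu,\lambda}(r)=\frac{\Gamma(s+\alpha)\Gamma(s+\beta)}{\Gamma(s+\lambda)\Gamma(s+1)}.
\end{equation}
\end{lemma}

\begin{proof}
The condition on $s$ means that $s+\alpha$ and $s+\beta$ have positive real parts. By \eqref{pfaff} and the substitution $y=t/(1+t)$,
\begin{equation}\label{series}
M_{\nu,\lambda}(s)=\varepsilon_\lambda+\int_0^1\sum_{j=0}^\infty\gamma_j\,y^{\lambda+j-1}(1-y)^{s+\alpha-1}\,dy,\qquad
\gamma_j=\frac{(\alpha)_j(\lambda-\beta)_j}{j!\,\Gamma(\lambda+j)}.
\end{equation}
Since $\Gamma(j+a)/\Gamma(j+b)\sim j^{a-b}$, the integral of the modulus of the $j$th term is
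\[
\mathcal O\big(j^{\Re(\alpha-\beta)-1}j^{-\Re(s+\alpha)}\big)=\mathcal O\big(j^{-1-\Re(s+\beta)}\big).
\]
This is summable, so the convergence is absolute, and termwise integration gives
\[
M_{\nu,\lambda}(s)=\Gamma(s+\alpha)\sum_{j=0}^\infty\frac{(\alpha)_j(\lambda-\beta)_j}{j!\,\Gamma(s+\alpha+\lambda+j)}.
\]
(If $\lambda=0$, then $\gamma_0=0$, and the term $j=0$ on the right, which equals $1$, is supplied by $\varepsilon_0$.) Now apply \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Both sides of \eqref{repK} are even in $\nu$, so we may take $\Re(\nu)\ge0$. With $w=2z$ and $L(w)=(-1)^N\Gamma(N+\lambda)w^{-N}\Lambda_{N+\lambda}(w)$, the assertion is that
\begin{equation}\label{conv}
R_N^{(K)}\Big(\frac w2,\nu\Big)=\frac{\cos(\pi\nu)}{\pi}\int L(wr)\,d\mu_{\nu,\lambda}(r).
\end{equation}
We have $L(wr)=\mathcal O(r^{-N})$ for $r\ge1$, locally uniformly in $|\arg w|<\frac{3\pi}{2}$. By Lemma \ref{lemma2} with $s=N$, the right-hand side is therefore analytic in this sector, as is the left-hand side. Thus it suffices to consider $w>0$.

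We compare Mellin transforms in the strip
\[
\max\big(N-1,\Re(\nu)-\tfrac12,-\Re(\lambda)\big)<\Re(s)<N,
\]
which is non-empty by the hypotheses. Formulae \eqref{intK} and \eqref{intL} say that $R_N^{(K)}(w/2,\nu)=\Phi_N(\alpha,\beta;w)$ and $\Lambda_{N+\lambda}(w)=\Phi_0(N+\lambda,1;w)$. Hence Lemma \ref{lemma1}, applied at $s$ and at $s-N$ respectively, gives
\begin{align}
\int_0^\infty w^{s-1}R_N^{(K)}\Big(\frac w2,\nu\Big)dw&=\frac{\cos(\pi\nu)}{\pi}\Gamma(-s)\Gamma(s+\alpha)\Gamma(s+\beta),\label{mellinR}\\
\int_0^\infty w^{s-1}L(w)\,dw&=(-1)^N\Gamma(N-s)\Gamma(s+\lambda)\Gamma(s+1-N)\notag\\
&=\Gamma(-s)\Gamma(s+\lambda)\Gamma(s+1),\label{mellinL}
\end{align}
where the last step uses the reflection formula. By absolute convergence and Fubini's theorem, the Mellin transform of the right-hand side of \eqref{conv} is the product of $\cos(\pi\nu)/\pi$, \eqref{mellinL} and \eqref{moment}. This product is \eqref{mellinR}, which proves \eqref{repK}.

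To obtain \eqref{repJ}, insert \eqref{repK} into the identity \eqref{JK}. The factors $(\pm i)^N$ cancel, the two terminants combine into $\Pi_{N+\lambda}$, and $(-1)^{N+\lceil N/2\rceil}=(-1)^{\lfloor N/2\rfloor}$.
\end{proof}

\section{Proof of the error bounds}\label{section3}

The bounds depend on three properties of the measures, all of which follow from \eqref{moment} and \eqref{series}. We write $|\mu|$ for the total variation measure of $\mu$.

\begin{lemma}\label{lemma3}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $\mu_{\nu,\lambda}\ge0$, if $\nu$ is real and $\lambda\ge\max(0,\frac12-|\nu|)$;
\item[(ii)] $\mu_{\nu+1,\lambda}+\mu_{\nu-1,\lambda}\ge0$, if $\nu$ is real and $\lambda\ge0$;
\item[(iii)] $|\mu_{\nu,1/2}|\le\mu_{\Re(\nu),1/2}$, for every complex $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we may take $\nu\ge0$, because $\mu_{-\nu,\lambda}=\mu_{\nu,\lambda}$.

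(i) The numbers $\alpha$, $\lambda$ and $\lambda-\beta$ are non-negative, and hence so are all the coefficients $\gamma_j$ in the expansion \eqref{series} of the density.

(ii) If $\nu\le\frac12$, then $|\nu\pm1|\ge\frac12$ and (i) applies to each summand. If $\nu>\frac12$, then (i) applies to $\mu_{\nu,\lambda}$. For $\Re(s)>\alpha$, formula \eqref{moment} gives
\[
M_{\nu+1,\lambda}(s)+M_{\nu-1,\lambda}(s)=M_{\nu,\lambda}(s)\Big(\frac{s+\alpha}{s-\alpha}+\frac{s+\beta}{s-\beta}\Big)=2M_{\nu,\lambda}(s)\int r^{-s}\,d\sigma(r),
\]
where $\sigma$ consists of a unit mass at $1$ and the density $(\alpha r^\alpha+\beta r^\beta)/r$ on $(1,\infty)$. This density is positive since $\alpha>|\beta|$. By uniqueness, $\mu_{\nu+1,\lambda}+\mu_{\nu-1,\lambda}$ is the image of the positive measure $2\mu_{\nu,\lambda}\otimes\sigma$ under $(r_1,r_2)\mapsto r_1r_2$.

(iii) When $\lambda=\frac12$, the duplication formula turns \eqref{moment} into a beta integral:
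\[
M_{\nu,1/2}(s)=\frac{4^s}{\sqrt\pi}\frac{\Gamma(s+\alpha)\Gamma(s+\beta)}{\Gamma(2s+1)}=\frac1{\sqrt\pi}\int_0^1\big(4x(1-x)\big)^s x^{\nu-\frac12}(1-x)^{-\nu-\frac12}\,dx.
\]
By uniqueness, $\mu_{\nu,1/2}$ is the image of $\pi^{-1/2}x^{\nu-1/2}(1-x)^{-\nu-1/2}\,dx$ under $x\mapsto1/(4x(1-x))$. Taking the modulus of this density replaces $\nu$ by $\Re(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
For Theorem \ref{thm3}, take $\lambda=\frac12$. In every case $\lambda\ge0$ and $N+\lambda>0$, so Theorem \ref{thm1} applies. Write $C=\Gamma(N+\lambda)/(2^N\pi)$. The case $s=N$ of \eqref{moment} gives
\begin{equation}\label{coef}
a_N(\nu)=(-1)^NC\cos(\pi\nu)\int r^{-N}\,d\mu_{\nu,\lambda}(r),
\end{equation}
while \eqref{repK} gives
\[
\big|R_N^{(K)}(z,\nu)\big|\le\frac{C|\cos(\pi\nu)|}{|z|^N}\int r^{-N}\,d|\mu_{\nu,\lambda}|(r)\;\sup_{r\ge1}|\Lambda_{N+\lambda}(2zr)|.
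\]
By \eqref{repJ}, the same inequality holds with $J$ and $\Pi$ in place of $K$ and $\Lambda$. Now \eqref{real} follows from Lemma \ref{lemma3}(i) and \eqref{coef}. Likewise, \eqref{complex} follows from Lemma \ref{lemma3}(iii) and \eqref{coef} at $\Re(\nu)$. The zeros of $\cos(\pi\Re(\nu))$ are included, since by \eqref{moment} the integral in \eqref{coef} is continuous in $\nu$.

For the derivatives, let $|\Re(\nu)|<N-\frac12$ and put $\tilde\mu_{\nu,\lambda}=\frac12(\mu_{\nu+1,\lambda}+\mu_{\nu-1,\lambda})$. Average \eqref{repK}, \eqref{repJ} and \eqref{coef} over the orders $\nu\pm1$. By \eqref{der} and $\cos(\pi(\nu\pm1))=-\cos(\pi\nu)$, we obtain the same three formulae for $R_N^{(K')}$, $R_N^{(J')}$ and $b_N$, with $-\tilde\mu_{\nu,\lambda}$ in place of $\mu_{\nu,\lambda}$. Parts (ii) and (iii) of Lemma \ref{lemma3} show that $\tilde\mu_{\nu,\lambda}\ge0$ for real $\nu$ and that $|\tilde\mu_{\nu,1/2}|\le\tilde\mu_{\Re(\nu),1/2}$. The preceding argument therefore yields \eqref{realder} and the rest of Theorem \ref{thm3}.

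These three formulae also give \eqref{theta}, with $\theta_1$ and $\theta_2$ equal to the mean values of $\Lambda_N(2zr)$ and $\Pi_N(2zr)$ with respect to the finite, non-zero, positive measure $r^{-N}d\tilde\mu_{\nu,0}(r)$. For $w>0$, formula \eqref{intL} exhibits $\Lambda_N(w)$ and $\Pi_N(w)$ as mean values of $(1+u/w)^{-1}$ and $(1+u^2/w^2)^{-1}$ over $u>0$. They lie in $(0,1)$, and hence so do $\theta_1$ and $\theta_2$.
\end{proof}

\section{Discussion}\label{section4}

The proof of Theorem \ref{thm1} amounts to the observation that the Mellin transforms \eqref{mellinR} and \eqref{mellinL} of the remainder and of the terminant differ by the quotient of gamma functions in Gauss's sum. This accounts for the hypergeometric kernel and for the free parameter $\lambda$.

We compare this with the proof in \cite{Nemes}, which begins by quoting Boyd's theorem
\[
R_N^{(K)}(z,\nu)=(-1)^N\Big(\frac2\pi\Big)^{\frac12}\frac{\cos(\pi\nu)}{\pi z^N}\int_0^\infty\frac{t^{N-\frac12}e^{-t}K_\nu(t)}{1+t/z}\,dt
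\]
and a tabulated formula for $K_\nu$ as the Laplace transform of a hypergeometric function. A lemma on the growth of that function justifies substituting one into the other. The case $\lambda=0$ is then a separate theorem, proved by subtracting the singular part of the integrand and constructing a majorant that is uniform as $\lambda\to0+$. None of these four steps occurs above. We start from the Laplace integral \eqref{intK}, assume nothing about the remainder, and treat $\lambda=0$ together with the other values, the point mass being the first term of Gauss's series.

The passage to the bounds is also shorter. The integrals for the coefficients, derived separately in \cite[Lemma 3.3]{Nemes}, are the case $s=N$ of \eqref{moment}. The same identity replaces the recurrence for associated Legendre functions used in \cite[Lemma 3.2]{Nemes} and the closed form of the kernel at $\lambda=\frac12$. No limit is needed to reach $\lambda=\max(0,\frac12-|\nu|)$.

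The identity \eqref{moment} also confirms a numerical observation made after Lemma 3.1 of \cite{Nemes}. If $\nu$ is real and $0<\lambda<\frac12-|\nu|$, then $s=-\lambda$ is admissible in Lemma \ref{lemma2}, and we get
\[
\int_0^\infty t^{\lambda-1}{\bf F}(\alpha,\beta;\lambda;-t)\,dt=0.
\]
The integrand is positive near $0$, so the kernel changes sign for every such $\lambda$.

The individual ingredients of our proof are known. Lemma \ref{lemma1} is the real-variable counterpart of Barnes's contour integral for the Whittaker function \cite[\S 16.4]{WW}. Mellin--Barnes integrals for remainders and terminants are used systematically by Paris and Kaminski \cite[Ch.~6]{PK}, and theirs is the closest earlier method. They expand a quotient of gamma functions in inverse factorials and obtain an asymptotic series of terminants, whereas we write the quotient exactly as an integral. Lemma \ref{lemma2} is the classical Mellin transform of Meijer's function $G^{2,0}_{2,2}$. The corresponding measures, including the point mass and conditions for positivity, appear in the work of Dufresne \cite[\S 6]{Dufresne}, Karp and Prilepkina \cite{KP}, and Karp and L\'opez \cite[\S 2]{KL}. The last two papers use them to represent and bound convergent hypergeometric series. Positivity of this kind is equivalent to the complete monotonicity of a quotient of gamma functions, for which see Bustoz and Ismail \cite{BI}.

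From \cite{Nemes} we have taken, besides the statements, the use of Pfaff's transformation to prove Lemma \ref{lemma3}(i), the choice $\lambda=\frac12$ for complex order, the final estimation by a supremum, and the reductions in Appendix \ref{appendixa}. Our contribution is the derivation of all three theorems from the two transforms in Section \ref{section2}.

\appendix

\section{Relations between the remainder terms}\label{appendixa}

Put $W(z)=(2z/\pi)^{1/2}e^zK_\nu(z)$. The connection formulae between $K_\nu$ and the Hankel functions $J_\nu\pm iY_\nu$ \cite[10.27.8]{NIST} state that $P\pm iQ=W(ze^{\mp\frac\pi2i})$. Solving for $P$ and $Q$, and comparing \eqref{defK} with \eqref{defJ}, we find
\begin{align*}
2R_{2N}^{(J)}(z,\nu)&=R_{2N}^{(K)}(ze^{\frac\pi2i},\nu)+R_{2N}^{(K)}(ze^{-\frac\pi2i},\nu),\\
2iR_{2N+1}^{(J)}(z,\nu)&=R_{2N+1}^{(K)}(ze^{\frac\pi2i},\nu)-R_{2N+1}^{(K)}(ze^{-\frac\pi2i},\nu).
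\end{align*}
These are the even and odd cases of the single identity
\begin{equation}\label{JK}
R_N^{(J)}(z,\nu)=\frac{(-1)^{\lceil N/2\rceil}}{2}\Big(i^NR_N^{(K)}(ze^{\frac\pi2i},\nu)+(-i)^NR_N^{(K)}(ze^{-\frac\pi2i},\nu)\Big).
\end{equation}

For the derivatives, we use $-2K'_\nu=K_{\nu-1}+K_{\nu+1}$ and $2\mathcal C'_\nu=\mathcal C_{\nu-1}-\mathcal C_{\nu+1}$, where $\mathcal C$ is $J$ or $Y$ \cite[10.29.1 and 10.6.1]{NIST}. Replacing $\nu$ by $\nu\pm1$ changes $\omega$ into $\omega\mp\frac\pi2$. Hence the analogues of $W$, $P$ and $Q$ for the derivatives are the arithmetic means of these functions at the orders $\nu+1$ and $\nu-1$. Since $b_n$ is the corresponding mean of $a_n$, it follows that
\begin{equation}\label{der}
\begin{split}
2R_N^{(K')}(z,\nu)&=R_N^{(K)}(z,\nu+1)+R_N^{(K)}(z,\nu-1),\\
2R_N^{(J')}(z,\nu)&=R_N^{(J)}(z,\nu+1)+R_N^{(J)}(z,\nu-1).
\end{split}
\end{equation}

\end{document}
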